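\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Plasticity and direct sums]{Plasticity of the unit ball\\ of finite $\ell_\infty$-sums of strictly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed unit ball of an $\ell_\infty$-sum of finitely many strictly convex Banach spaces is plastic. In fact, every non-expansive bijection from the unit ball of an arbitrary Banach space onto this ball is an isometry. We obtain the same conclusion for a class of spaces which is stable under finite $\ell_p$-sums and arbitrary $\ell_1$-sums, and which contains the trace class and every space whose unit ball has only finite-dimensional proper faces.
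\end{abstract}

\maketitle

\section{Introduction}

A metric space is called \emph{plastic} \cite{NPW} when its only non-expansive (that is, $1$-Lipschitz) self-bijections are the isometries. Compact spaces are the basic examples. Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked whether the closed unit ball $B_Y$ of every real Banach space $Y$ is plastic. A separable counterexample has just appeared \cite{N}, so the question is now which spaces have this property. It is known for:
\begin{itemize}
\item[-] strictly convex spaces \cite{CKOW}, the space $\ell_1$ \cite{KZ1}, and $\ell_1$-sums of strictly convex spaces \cite{KZ2};
\item[-] spaces whose unit sphere is covered by finite-dimensional \emph{polyhedral} faces \cite{AKZ};
\item[-] the space $\ell_1\oplus_2\R$, and $\ell_\infty$-sums of \emph{two} strictly convex spaces \cite{HLZ};
\item[-] the space $c$ \cite{L} and, more generally, $C(K)$ for $K$ compact metrizable with finitely many accumulation points \cite{F};
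\item[-] the spaces $\ell_\infty$ \cite{HL} and $c_0$ \cite{T}.
\end{itemize}

\medskip
The theorem of Haller, Leo and Zavarzina \cite{HLZ} left open the case of three or more strictly convex summands. Kurik \cite{K1} took up this problem and obtained a conditional answer: a non-expansive bijection of the ball is an isometry \emph{provided that} it sends extreme points to extreme points. We remove this assumption, and we also allow the domain to be the ball of any Banach space.

\begin{theorem}\label{main}
Let $Y=Y_1\oplus_\infty\dots\oplus_\infty Y_n$, where the Banach spaces $Y_i$ are strictly convex, and let $X$ be any Banach space. Then every non-expansive bijection $F:B_X\to B_Y$ is the restriction of a linear isometry of $X$ onto $Y$. In particular, $B_Y$ is plastic.
\end{theorem}

The proof uses nothing about $Y$ except the shape of the faces of its ball. This leads to a more general statement.

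\begin{theorem}\label{main2}
There is a class of Banach spaces, called \emph{tame} below, with the following properties.
\begin{enumerate}[label={\rm \arabic*)}]
\item If $Y$ is tame and $X$ is any Banach space, then every non-expansive bijection $B_X\to B_Y$ is the restriction of a linear isometry of $X$ onto $Y$.
\item If all proper closed faces of $B_Y$ are finite-dimensional, then $Y$ is tame.
\item If $Y_1$ and $Y_2$ are tame, then so is $Y_1\oplus_pY_2$ for every $1\le p\le\infty$.
\item The $\ell_1$-sum of any family of tame spaces is tame.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{finitefaces}
If every point of the unit sphere of $Y$ lies in a finite-dimensional face of $B_Y$, then $B_Y$ is plastic.
\end{corollary}
\begin{proof}
If a proper closed face contained an affinely independent sequence $(y_k)_{k\ge1}$, then any face containing $\sum 2^{-k}y_k$ would contain all the $y_k$. So 2) applies.
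\end{proof}

\begin{corollary}
Any finite $\ell_\infty$-sum of spaces, each of which is strictly convex, finite-dimensional or equal to $\ell_1$, has a plastic unit ball.
\end{corollary}
\begin{proof}
The summands are tame by 2) and 4), and their sum is tame by 3).
\end{proof}

Corollary~\ref{finitefaces} shows that polyhedrality is not needed in \cite{AKZ}. Theorem~\ref{main2} contains the first three items of the list above, and it supplies a direct sum theorem of the kind whose absence is pointed out in \cite{F}. It does not contain the last two items, and we do not decide the case of infinite $\ell_\infty$-sums.

\medskip
The plan of the proof is taken from Fakhoury's paper \cite{F}, which builds on \cite{L}. There, the map is first identified on the extreme points. The set on which it is known is then enlarged by one free coordinate at a time, by measuring distances to points that are already under control, and finite-dimensional pieces are handled by compactness and Mankiewicz's theorem. An induction on polyhedral faces appears earlier in \cite{AKZ}. In our setting a single free coordinate already spans an infinite-dimensional face, and the domain has no coordinates at all. What carries the induction is a connectedness argument (Lemma~\ref{cross}), in the spirit of the two-summand case \cite{HLZ}. It shows that the preimage of a face lies in the convex hull of the preimage of its boundary, and that $F$ preserves the order defined by the corresponding cones.

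\medskip
Section~\ref{S2} fixes the terminology and recalls some known facts. Theorem~\ref{main} is proved in Section~\ref{S3}, and Theorem~\ref{main2} in Section~\ref{S4}. In Section~\ref{S5} we show that the trace class and some other spaces of operators are tame.

\section{Preliminary facts}\label{S2}

All spaces are real, and $S_Y$ is the unit sphere of $Y$. A \emph{face} of a convex set $A$ is a non-empty convex subset which contains the endpoints of a segment of $A$ whenever it contains an inner point of that segment. A face of a face is a face, and proper faces of $B_Y$ lie in $S_Y$. The faces of a product $A_1\times A_2$ are the products of faces, because $(a,b)+(a',b')=(a,b')+(a',b)$.

By a \emph{body} we mean a closed bounded convex set $A$ with non-empty interior in its affine hull. Its interior and its boundary $\partial A$ are always taken in that hull. By the Hahn--Banach theorem, each point of $\partial A$ lies in a proper closed face. If $A$ is not a point, then $A=\conv\partial A$. A boundary point is \emph{smooth} if there is only one supporting hyperplane at it. A finite-dimensional body is the intersection of its supporting half-spaces at smooth points \cite[Theorem 18.8]{R}.

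\begin{lemma}\label{hered}
Let $\Phi\subset S_Y$ be a face of $B_Y$, and let $K=\R_+\Phi$. If $w=w_1+\dots+w_k\in K$ and $\sum\|w_i\|\le\|w\|$, then $\sum\|w_i\|=\|w\|$ and all the $w_i$ belong to $K$.
\end{lemma}
\begin{proof}
Equality holds by the triangle inequality. If $w\neq0$, then $w/\|w\|$ is a convex combination, with positive weights, of the vectors $w_i/\|w_i\|$ for which $w_i\neq0$.
\end{proof}

The next two lemmas come from \cite{CKOW}, and from \cite{Z} for two different spaces; a stronger form of the second one is proved in \cite{K2}. We include the short proofs. In both, $F:B_X\to B_Y$ is a non-expansive bijection and $G=F^{-1}$.

\begin{lemma}\label{ext}
We have $F(0)=0$, and hence $G(S_Y)\subset S_X$. If $y$ is an extreme point of $B_Y$, then $G(ty)=tG(y)$ for all $t\in[-1,1]$.
\end{lemma}
\begin{proof}
Every point of $B_Y$ is within distance $1$ of $F(0)$, so $F(0)=0$. Let $y$ be extreme, and let $m=\frac12(G(y)+G(-y))$. Then $\|F(m)\pm y\|\le1$, so $F(m)=0$ and $G(-y)=-G(y)$. For $t\in[0,1]$, the point $w=F(tG(y))$ satisfies $\|w\|\le t$ and $\|y-w\|\le1-t$, so $w=ty$ by Lemma~\ref{hered}. The same applies to $-y$.
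\end{proof}

\begin{lemma}\label{homog}
If $G(ty)=tG(y)$ for all $y\in S_Y$ and $t\in[-1,1]$, then $F$ is the restriction of a linear isometry of $X$ onto $Y$.
\end{lemma}
\begin{proof}
Extend $F$ by homogeneity to an odd, norm-preserving, non-expansive bijection $X\to Y$. Let $y_1,y_2\in Y$, and let $M$ be the span of $G(y_1)$, $G(y_2)$ and $G(y_1+y_2)$. Let $u$ be a smooth point of $B_M$, with norming functional $\varphi\in M^*$, and let $g\in S_{Y^*}$ satisfy $g(F(u))=1$. For $p\in M$ we have $g(F(p))\ge s-\|su-p\|$, and the right-hand side tends to $\varphi(p)$ as $s\to\infty$. By oddness, $g\circ F=\varphi$ on $M$. So $\varphi$ vanishes at $G(y_1+y_2)-G(y_1)-G(y_2)$. Since these functionals separate the points of $M$, the map $G$ is additive.
\end{proof}

Finally, we need the following classical results; see \cite{NPW} and \cite{M} respectively.

\begin{theorem}\label{classical}
Every compact metric space is plastic. Every isometric bijection between convex subsets with non-empty interior of two normed spaces is affine.
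\end{theorem}

\section{Proof of Theorem \ref{main}}\label{S3}

In this section and the next one, $F:B_X\to B_Y$ is a non-expansive bijection and $G=F^{-1}$. Until Subsection~\ref{concl}, the Banach spaces $X$ and $Y$ are arbitrary. Let us say that a face $\Phi\subset S_Y$ of $B_Y$ is \emph{straight} if $G$ is affine on $\Phi$ and
\[G(ty)=tG(y)\qquad\text{for all } y\in\Phi,\ t\in[-1,1].\]
One-point faces are straight by Lemma~\ref{ext}. By Lemma~\ref{homog}, our task is to cover $S_Y$ by straight faces. For the inductive step, we fix a face $\Phi\subset S_Y$ such that
\begin{equation}\label{star}\tag{$*$}
\text{$\Phi$ is a body, $\Phi$ is not a point, and all proper closed faces of $\Phi$ are straight.}
\end{equation}
Note that $-\Phi$ satisfies \eqref{star} as well. Choose $f\in S_{Y^*}$ with $f=1$ on $\Phi$, and put
\[K=\R_+\Phi,\qquad E=\spn\Phi,\qquad C=G(\partial\Phi).\]
The cone $K$ is closed, its boundary in $E$ is $\R_+\partial\Phi$, and the norm coincides with $f$ on $K$. By \eqref{star},
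\begin{equation}\label{bd}
F(tc)=tF(c)\qquad\text{for all } c\in C,\ t\in[-1,1].
\end{equation}
A \emph{support functional} at $v\in\partial\Phi$ is a linear functional $\psi$ on $E$ with $\min_\Phi\psi=\psi(v)=0$ and $\sup_\Phi\psi=1$. There is at least one, and it satisfies $0\le\psi\le f$ on $K$.

\subsection{The main lemma}

\begin{lemma}\label{cross}
Let $x\in B_X$, and assume that $F(tx)\in t\Phi$ for some $t\in(0,1]$. Then, for every $c\in C$, there exist $c'\in C$ and $\lambda\in[0,1]$ such that
\[x=\lambda c+(1-\lambda)c'.\]
\end{lemma}
\begin{proof}
Write $F(tx)=ty$ and $F(c)=v$, so that $F(-tc)=-tv$. For $s\in[0,\frac12]$, let
\[p_s=t\bigl((1-s)x-sc\bigr)\in B_X.\]
Since $F$ is non-expansive,
\[\|ty-F(p_s)\|\le2ts\qquad\text{and}\qquad\|F(p_s)+tv\|\le2t(1-s).\]
The sum of these two vectors is $t(y+v)$, which is an element of $K$ of norm $2t$. By Lemma~\ref{hered}, both belong to $K$ and both inequalities are equalities. Hence
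\[F(p_s)\in E\qquad\text{and}\qquad f(F(p_s))=t(1-2s).\]
So $s\mapsto F(p_s)$ is a continuous path in $E$. It starts in $K$ and it ends in $\ker f$, hence outside the interior of $K$. Therefore it meets the boundary of $K$: there are $s\in[0,\frac12]$ and $v'\in\partial\Phi$ such that $F(p_s)=t(1-2s)v'$. By \eqref{bd} and the injectivity of $F$, we get $p_s=t(1-2s)c'$, where $c'=G(v')$. This is the required identity, with $\lambda=s/(1-s)$.
\end{proof}

\subsection{An order on the domain}
Let
\[\Psi=\conv C,\qquad K'=\R_+\Psi,\qquad E'=\spn\Psi,\qquad W=\conv(\Psi\cup-\Psi).\]
We order $E$ by $K$ and $E'$ by $K'$; for example, $p\le q$ in $E'$ means that $q-p\in K'$. The set $W$ is contained in $B_X$ and absorbs every point of $E'$. By Lemma~\ref{cross} with $t=1$, we have $G(\Phi)\subset\Psi$.

Fix an interior point $y_0$ of $\Phi$, and put
\[x_0=G(y_0),\qquad \tilde x_0=-G(-y_0),\qquad\delta=\tfrac12\operatorname{dist}(y_0,\partial\Phi)\in(0,1].\]
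Choose $f'\in S_{X^*}$ with $f'(x_0)=1$.

\begin{fact}\label{unit}
We have $f'=1$ on $\Psi$, so the norm coincides with $f'$ on $K'$. Moreover $\tilde x_0\in\Psi$, and $-\tilde x_0\le p\le x_0$ for every $p\in\delta W$.
\end{fact}
\begin{proof}
Let $c\in C$, and write $x_0=\lambda c+(1-\lambda)c'$ as in Lemma~\ref{cross}. Then
\[2\delta\le\|y_0-F(c')\|\le\|x_0-c'\|\le2\lambda,\]
so $\lambda\ge\delta$. It follows that $f'(c)=1$ and $\delta c\le x_0$. The same argument for $-\Phi$ gives $\tilde x_0\in\Psi$ and $\delta c\le\tilde x_0$. So $-\tilde x_0\le\pm\delta c\le x_0$, and we conclude by convexity.
\end{proof}

For $t>0$ and $p\in(\delta/t)W$, we set
\[F_t(p)=t^{-1}F(tp).\]
Any finite subset of $E'$ lies in the domain of $F_t$ when $t$ is small enough. The map $F_t$ is injective and non-expansive. By \eqref{bd}, $F_t(\lambda c)=\lambda F(c)$ whenever $c\in C$, $\lambda\in\R$ and $\lambda c$ is in its domain.

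\begin{fact}\label{order}
The map $F_t$ takes its values in $E$, it satisfies $f\circ F_t=f'$, and it preserves the order. In particular, $F_t(\Psi)\subset\Phi$ if $t\le\delta$.
\end{fact}
\begin{proof}
It is enough to consider $t=1$. Let $p\le q$ in $\delta W$. The vectors $x_0-q$, $q-p$ and $p+\tilde x_0$ belong to $K'$, so their norms add up to $f'(x_0+\tilde x_0)=2$. The vectors
\[y_0-F(q),\qquad F(q)-F(p),\qquad F(p)+y_0\]
have respectively no larger norms, and their sum is $2y_0$. By Lemma~\ref{hered}, they belong to $K$ and no norm has decreased. Thus $F(p)\le F(q)$. Taking $q=p$, we also get $F(p)\in E$ and $f(F(p))+1=f'(p)+1$.
\end{proof}

\begin{fact}\label{closed}
The set $\Psi$ is closed. If $x\in\Psi\setminus C$ and $p\in E'$, then $x+\varepsilon p\in K'$ for all small $\varepsilon>0$.
\end{fact}
\begin{proof}
Let $x\in\overline\Psi$. By Fact~\ref{order} and continuity, $F(\delta x)\in\delta\Phi$. So Lemma~\ref{cross} applies to $x$, and in particular $x\in\Psi$. If $x\notin C$, the coefficient $\lambda$ given by that lemma is positive for every $c\in C$. So every element of $K'$ is dominated by a multiple of $x$. Since $E'=K'-K'$, the second assertion follows.
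\end{proof}

\subsection{A reduction}

\begin{lemma}\label{red}
If the restriction of $G$ to $\partial\Phi$ extends to an affine map $T$ on $\Phi$, then $\Phi$ is straight.
\end{lemma}
\begin{proof}
We have $T(\Phi)=\Psi$. Let $y\in\Phi$, and choose $y'\in\Phi$ with $G(y)=T(y')$. Fix $t\in(0,1]$, and let $w=t^{-1}F(tT(y'))$. Since $\|tw\|\le t$ and $\|y-tw\|\le1-t$, Lemma~\ref{hered} gives $w\in\Phi$.

Suppose that $w\neq y'$. The line through these two points meets $\Phi$ in a segment $[v,v^*]$ with endpoints in $\partial\Phi$, which we label so that $v,y',w,v^*$ come in this order. Write $y'=\lambda v+(1-\lambda)v^*$. Then $\|tT(y')-t\lambda T(v)\|=t(1-\lambda)$, so $\|w-\lambda v\|\le1-\lambda$ by \eqref{bd}. If $\lambda=1$, this gives $w=v=y'$. If $\lambda<1$, Lemma~\ref{hered} shows that $\Phi$ contains the point
\[\frac{w-\lambda v}{1-\lambda}=v^*+\frac{w-y'}{1-\lambda},\]
which lies beyond $v^*$. Both cases are impossible.

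Hence $F(tT(y'))=ty'$. Taking $t=1$, we see that $y'=y$. So $G(ty)=tT(y)$ for all $t\in[0,1]$. For negative $t$, apply this to $-\Phi$ and to the affine map $-y\mapsto-T(y)$, which agrees with $G$ on $-\partial\Phi$.
\end{proof}

\subsection{Symmetric faces}

\begin{lemma}\label{sym}
If $\Phi$ satisfies \eqref{star} and is centrally symmetric, then $\Phi$ is straight.
\end{lemma}
\begin{proof}
We take for $y_0$ the center of $\Phi$. By symmetry, every support functional has the value $\frac12$ at $y_0$.

\begin{step1}
The set $\Psi$ is symmetric about $x_0$.
\end{step1}
Let $c\in C$ and $v=F(c)$, and write $x_0=\lambda c+(1-\lambda)c'$ with $c'\in C$. By \eqref{bd}, $\|y_0-\lambda v\|\le1-\lambda$, so $\lambda v\le y_0$ by Lemma~\ref{hered}. A support functional at $2y_0-v$ has the value $1$ at $v$, so $\lambda\le\frac12$. Exchanging $c$ and $c'$ gives $1-\lambda\le\frac12$. Thus $2x_0-c=c'\in C$.

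\medskip
Now let $v_1,\dots,v_k\in\partial\Phi$ and $c_i=G(v_i)$, and let $M=\spn\{x_0,c_1,\dots,c_k\}$. Since $x_0\notin C$, Fact~\ref{closed} shows that $\Psi_M=\Psi\cap M$ is a body with affine hull $M\cap\{f'=1\}$, and that $\partial\Psi_M\subset C$. This body is symmetric about $x_0$.

\begin{step2}
Let $c$ be a smooth point of $\partial\Psi_M$, and let $\psi'$ be the linear functional on $M$ with $\min_{\Psi_M}\psi'=\psi'(c)=0$ and $\max_{\Psi_M}\psi'=1$. Let $\psi$ be a support functional at $F(c)$. Then $\psi(v_i)\le\psi'(c_i)$ for all $i$.
\end{step2}
Let $a>\psi'(c_i)$, let $c^*=2x_0-c$, and put $p=c_i-ac^*$. Since $\psi'(c^*)=1$, we have $\psi'(p)<0$. By smoothness, the closure of the convex cone $(K'\cap M)+\R c$ is the half-space $\{\psi'\ge0\}$, so this cone contains $\{\psi'>0\}$. Hence $p\le\lambda c$ for some $\lambda\in\R$. We also have $p\le c_i$. For small $t$, Fact~\ref{order} gives
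\[\psi(F_t(p))\le\lambda\psi(F(c))=0\]
and, since $v_i-F_t(p)\in K$,
\[\psi(v_i-F_t(p))\le f(v_i-F_t(p))=f'(c_i-p)=a.\]
So $\psi(v_i)\le a$, and we let $a$ decrease to $\psi'(c_i)$.

\begin{step3}
If $\alpha_i\ge0$ and $\sum\alpha_i(v_i-y_0)=0$, then $\sum\alpha_i(c_i-x_0)=0$.
\end{step3}
Let $z=\sum\alpha_i(c_i-x_0)$. For every $\psi'$ as in Step~2,
\[\psi'(z)=\sum\alpha_i\bigl(\psi'(c_i)-\tfrac12\bigr)\ge\sum\alpha_i\bigl(\psi(v_i)-\tfrac12\bigr)=0.\]
The half-spaces $\{\psi'\ge0\}$ cut out $\Psi_M$ in its affine hull, so $x_0+\R_+z\subset\Psi_M$. As $\Psi_M$ is bounded, $z=0$.

\medskip
To conclude, define a positively homogeneous map $L:E\cap\ker f\to X$ by
\[L\bigl(\alpha(v-y_0)\bigr)=\alpha\bigl(G(v)-x_0\bigr)\qquad(\alpha\ge0,\ v\in\partial\Phi).\]
By Step~3 with $k=2$ and $k=3$, it is odd and additive, hence linear. So Lemma~\ref{red} applies to $T(y)=x_0+L(y-y_0)$.
\end{proof}

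\subsection{Conclusion}\label{concl}
Let $Y$ be as in Theorem~\ref{main}. The proper faces of $B_Y$ are the products $\Phi_1\times\dots\times\Phi_n$ in which each factor is either $B_{Y_i}$ or a point of $S_{Y_i}$, and at least one factor is a point. They are centrally symmetric bodies, and passing to a proper face lowers the number of factors which are balls. By induction on this number, Lemmas~\ref{ext} and~\ref{sym} show that all of them are straight. They cover $S_Y$, so Theorem~\ref{main} follows from Lemma~\ref{homog}.\qed

\section{Proof of Theorem \ref{main2}}\label{S4}

\subsection{Three more kinds of faces}
We return to an arbitrary $Y$ and a face $\Phi$ satisfying \eqref{star}. Let $|\cdot|$ be the Minkowski functional of $\Phi-\Phi$ on $E\cap\ker f$, and let $|\cdot|'$ be that of $\Psi-\Psi$ on $E'\cap\ker f'$. Both are norms.

\begin{fact}\label{lip}
If $t\le\delta/2$, then $|F_t(x)-F_t(x')|\le|x-x'|'$ for all $x,x'\in\Psi$.
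\end{fact}
\begin{proof}
Suppose that $x-x'=\lambda(a-b)$ with $a,b\in\Psi$ and $\lambda\in[0,1]$. The point $q=x+\lambda b=x'+\lambda a$ belongs to $2W$ and dominates $x$ and $x'$. By Fact~\ref{order}, both $F_t(q)-F_t(x)$ and $F_t(q)-F_t(x')$ lie in $\lambda\Phi$. So $F_t(x)-F_t(x')\in\lambda(\Phi-\Phi)$.
\end{proof}

\begin{lemma}\label{fd}
If $\Phi$ satisfies \eqref{star} and is finite-dimensional, then $\Phi$ is straight.
\end{lemma}
\begin{proof}
The map $F_\delta:\Psi\to\Phi$ is a continuous injection, so $\dim\Psi\le\dim\Phi$ by invariance of domain. By Fact~\ref{closed}, $\Psi$ is compact and $\partial\Psi\subset C$.

Conversely, suppose that $c\in C$ is interior to $\Psi$. For each $c_1\in C$ we have $\varepsilon c_1\le c$ for some $\varepsilon>0$, hence $\varepsilon F(c_1)\le F(c)$ by Fact~\ref{order}. A support functional at $F(c)$ then vanishes on $\partial\Phi$, which is absurd. So $C=\partial\Psi$, and $F$ is a homeomorphism of $\partial\Psi$ onto $\partial\Phi$. It follows that $\dim\Psi=\dim\Phi$. Since a ball does not retract onto its boundary, it also follows that $F_t(\Psi)=\Phi$ for every $t\le\delta$.

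By the theorems of Rademacher and Fubini, there is $t\in(0,\delta/2)$ such that $F|_{\delta W}$ is differentiable at $tx$ for almost every $x\in\Psi$. Let $A_x:E'\to E$ be the derivative. By Fact~\ref{order}, $f\circ A_x=f'$ and $A_x(K')\subset K$, so $A_x(\Psi)\subset\Phi$. Fix Lebesgue measures on the affine hulls of $\Psi$ and $\Phi$. The absolute value of the Jacobian of $F_t|_\Psi$ at $x$ is $\vol A_x(\Psi)/\vol\Psi$. So the area formula gives
\[\vol\Phi\le\int_\Psi\frac{\vol A_x(\Psi)}{\vol\Psi}\,dx\le\vol\Phi.\]
Therefore $A_x(\Psi)=\Phi$ for some $x$, and the compact metric spaces $(\Psi,|\cdot|')$ and $(\Phi,|\cdot|)$ are isometric. By Fact~\ref{lip} and Theorem~\ref{classical}, the bijection $F_t:\Psi\to\Phi$ is an isometry, and hence is affine. Its inverse extends $G|_{\partial\Phi}$, so Lemma~\ref{red} applies.
\end{proof}

We call a body a \emph{product} if it is affinely homeomorphic to $A_1\times A_2$ for two bodies $A_1,A_2$, neither of which is a point.

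\begin{lemma}\label{prod}
If $\Phi$ satisfies \eqref{star} and is a product, then $\Phi$ is straight.
\end{lemma}
\begin{proof}
Identify $\Phi$ with $A_1\times A_2$. Then $|\cdot|$ is the maximum of the Minkowski functionals $|\cdot|_i$ of the sets $A_i-A_i$. Fix $t=\delta/2$, and write $F_t=(\pi_1,\pi_2)$ on $\Psi$.

\begin{step1}
The map $F_t:\Psi\to\Phi$ is bijective, and its inverse is affine in each variable.
\end{step1}
By \eqref{star}, $G$ is affine on $\{a\}\times A_2$ for $a\in\partial A_1$, and on $A_1\times\{b\}$ for $b\in\partial A_2$. For $a=\lambda a_1+(1-\lambda)a_2$ with $a_1,a_2\in\partial A_1$ and $\lambda\in[0,1]$, put
\[\Gamma(a,b)=\lambda G(a_1,b)+(1-\lambda)G(a_2,b)\in\Psi.\]
This is affine in $b$, and it equals $G(a,b)$ when $b\in\partial A_2$. Since $A_2=\conv\partial A_2$, it does not depend on the choice of $a_1,a_2,\lambda$, and it is affine in $a$. Moreover $\Gamma=G$ on $\partial\Phi$.

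Let $L_b$ be the linear part of $\Gamma(\cdot,b)$. It maps $A_1-A_1$ into $\Psi-\Psi$, so it has norm at most $1$ from $|\cdot|_1$ to $|\cdot|'$. By Fact~\ref{lip}, $R=\pi_1\circ\Gamma(\cdot,b)$ is a non-expansive self-map of $A_1$, and it fixes $\partial A_1$ pointwise. Such a map is the identity: if $R(a)\neq a$, then $R(a)$ is farther than $a$ from one endpoint of the chord through $a$ and $R(a)$. The second variable is treated in the same way. So $F_t\circ\Gamma$ is the identity of $\Phi$. As $F_t$ is injective, $\Gamma$ is its inverse.

\begin{step2}
The maps $\pi_1$ and $\pi_2$ are affine.
\end{step2}
Let $(a_1,b_1),(a_2,b_2)\in\Phi$ and $\lambda\in[0,1]$. By Step~1, there is $(a,b)\in\Phi$ such that
\begin{equation}\label{comb}
\Gamma(a,b)=\lambda\Gamma(a_1,b_1)+(1-\lambda)\Gamma(a_2,b_2).
\end{equation}
By symmetry, it is enough to prove that $a=\lambda a_1+(1-\lambda)a_2$. Choose an interior point $a_0$ of $A_1$, and let $N=\spn\{a-a_0,a_1-a_0,a_2-a_0\}$. Let $u$ be a smooth point of the unit ball of $(N,|\cdot|_1)$, with norming functional $\chi$, and let $s>0$ be such that $a_0+su\in A_1$. The set
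\[D=\bigl\{\Gamma(a_0+su,b')-\Gamma(a_0,b'');\ b',b''\in A_2\bigr\}\]
is convex. Since $\pi_1$ is non-expansive, $|d|'\ge s$ for all $d\in D$. By the Hahn--Banach theorem, there is a linear functional $\chi'$, of norm at most $1$ for $|\cdot|'$, such that $\chi'\ge s$ on $D$.

Taking $b'=b''$, we see that $\chi'(L_{b'}u)\ge1$. By smoothness, $\chi'\circ L_{b'}=\chi$ on $N$, for every $b'\in A_2$. The inequality $\chi'\ge s$ on $D$ now reads $\chi'(\Gamma(a_0,b')-\Gamma(a_0,b''))\ge0$. Exchanging $b'$ and $b''$ shows that this quantity vanishes. Hence
\[\chi'\bigl(\Gamma(a',b')-\Gamma(a_0,b)\bigr)=\chi(a'-a_0)\qquad\text{for all } a'\in A_1\cap(a_0+N),\ b'\in A_2.\]
With \eqref{comb}, this gives $\chi\bigl(a-\lambda a_1-(1-\lambda)a_2\bigr)=0$. The functionals $\chi$ separate the points of $N$, so Step~2 is proved.

\medskip
Thus $\Gamma$ is affine, and Lemma~\ref{red} applies.
\end{proof}

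We call a body a \emph{join} if it is the convex hull of two closed faces whose affine hulls are disjoint and have no direction in common.

\begin{lemma}\label{join}
If $\Phi$ satisfies \eqref{star} and is a join, then $\Phi$ is straight.
\end{lemma}
\begin{proof}
Let $\Phi_1,\Phi_2$ be the two faces. They are straight and $E=\spn\Phi_1\oplus\spn\Phi_2$, so some linear map $T$ on $E$ agrees with $G$ on $\Phi_1\cup\Phi_2$. Let $v=\lambda v_1+(1-\lambda)v_2\in\partial\Phi$, where $v_i\in\Phi_i$ and $0<\lambda<1$. A proper closed face containing $v$ contains $v_1$ and $v_2$, and $G$ is affine on it. So $G(v)=T(v)$, and Lemma~\ref{red} applies.
\end{proof}

\subsection{Tame spaces}
The \emph{tame sets} form the smallest class of closed bounded convex subsets of Banach spaces which obeys the following two rules.
\begin{itemize}
\item[(T1)] Let $A$ be a body which is finite-dimensional, or centrally symmetric, or a product, or a join. If all proper closed faces of $A$ are tame, then $A$ is tame.
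\item[(T2)] Suppose that $A$ has an upward directed family of tame closed faces, and that each point of $A$ is a countable convex combination of points of their union. Then $A$ is tame.
\end{itemize}
Each tame set has an ordinal \emph{rank}, the first stage at which it is produced by these rules; the faces used to produce it have smaller rank. Points are tame by (T1). By induction on the dimension, so are all finite-dimensional compact convex sets. Tameness is not affected by translations, by dilations, or by changing the ambient space through an isomorphic embedding.

A Banach space $Y$ is \emph{tame} if all proper closed faces of $B_Y$ are tame. In that case $B_Y$ is tame too, by (T1). Assertion 2) of Theorem~\ref{main2} is now clear.

\begin{proof}[Proof of assertion {\rm 1)}]
We show, by induction on the rank, that every tame closed face $\Phi\subset S_Y$ of $B_Y$ is straight. If $\Phi$ is produced by (T1), this follows from Lemmas~\ref{ext}, \ref{sym}, \ref{fd}, \ref{prod} and~\ref{join}.

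Suppose that $\Phi$ is produced by (T2), and let $y=\sum\alpha_ky_k$ be a convex combination as in that rule. Any finite number of the $y_k$ lie in a common straight face. So, for $t\in[-1,1]$ and every $m$,
\[F\Bigl(t\sum_{k\le m}\alpha_kG(y_k)\Bigr)=t\sum_{k\le m}\alpha_ky_k.\]
Letting $m\to\infty$, we get $G(ty)=t\sum\alpha_kG(y_k)$. Since this holds for every such representation of $y$, the face $\Phi$ is straight.

The proper closed faces of $B_Y$ cover $S_Y$, so we conclude by Lemma~\ref{homog}.
\end{proof}

\subsection{Direct sums}
For closed convex sets $A_1\subset S_{Y_1}$ and $A_2\subset S_{Y_2}$, let $A_1*A_2$ be the convex hull of $(A_1\times\{0\})\cup(\{0\}\times A_2)$. It is a closed subset of the unit sphere of $Y_1\oplus_1Y_2$.

\begin{fact}\label{stable}
If $A_1$ and $A_2$ are tame, then so is $A_1\times A_2$, and so is $A_1*A_2$ when it is defined.
\end{fact}
\begin{proof}
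We use induction on the pair of ranks. Suppose that one of the sets, say $A_1$, is produced by (T2) from faces $A_{1,j}$. Then $A_1\times A_2$ and $A_1*A_2$ are produced by (T2) from the faces $A_{1,j}\times A_2$ and $A_{1,j}*A_2$, which are tame by the induction hypothesis.

Suppose now that both sets are produced by (T1), so that they are bodies. If one of them is a point, then $A_1\times A_2$ is a copy of the other. Otherwise $A_1\times A_2$ is a body and a product. Its proper closed faces are the sets $A_1'\times A_2'$, where the $A_i'$ are closed faces and at least one is proper, and these are tame by the induction hypothesis. Likewise $A_1*A_2$ is a body and a join. Its proper closed faces are the sets $A_1'*A_2'$ of the same kind, together with the closed faces of $A_1$ and of $A_2$. In both cases (T1) applies.
\end{proof}

\begin{proof}[Proof of assertions {\rm 3)} and {\rm 4)}]
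Let $Y=Y_1\oplus_pY_2$ with $1<p\le\infty$, and let $\Phi$ be a proper closed face of $B_Y$. If $p=\infty$, then $\Phi$ is a face of $B_{Y_1}\times B_{Y_2}$. If $p<\infty$, the strict convexity of $\ell_p^2$ shows that $(\|y_1\|,\|y_2\|)$ has a constant value $(\alpha,\beta)$ on $\Phi$. So $\Phi$ is a face of $\alpha B_{Y_1}\times\beta B_{Y_2}\subset B_Y$. In both cases $\Phi$ is the product of two tame sets, and Fact~\ref{stable} applies.

Now let $Y$ be the $\ell_1$-sum of tame spaces $Y_i$; this includes the case $p=1$ of 3). Let $\Phi$ be a proper closed face of $B_Y$, and let $I$ be the set of indices for which $\Phi_i=\Phi\cap Y_i$ is non-empty. Each such $\Phi_i$ is a proper closed face of $B_{Y_i}$. Any $y\in\Phi$ is a countable convex combination of its normalized non-zero coordinates, and these belong to $\Phi$ because $\Phi$ is a face. For a non-empty finite set $J\subset I$, the points of $\Phi$ supported in $J$ form a closed face. This face is obtained from the $\Phi_i$, $i\in J$, by the operation $*$, so it is tame by Fact~\ref{stable}. Hence $\Phi$ is tame by (T2).
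\end{proof}

\section{Additional results}\label{S5}

Tameness can also be checked for spaces that are not given as direct sums. Here $H$ and $H'$ are real or complex Hilbert spaces, and spaces of operators are regarded as real Banach spaces.

\begin{theorem}\label{main3}
The following spaces are tame:
\begin{itemize}
\item[\rm (i)] the space of trace class operators on $H$;
\item[\rm (ii)] the space $\mathcal L(H,H')$ with the operator norm, if $H$ is finite-dimensional.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $z=u|z|$ be the polar decomposition of a finite-rank operator of trace norm $1$. The set $\Phi_z=\{w;\ \|w\|_1\le1,\ \operatorname{Re}\tr(u^*w)=1\}$ is a closed face of the unit ball containing $z$. Let $w=\sum s_k\langle\,\cdot\,,\eta_k\rangle\xi_k$ be a Schmidt expansion of $w\in\Phi_z$, with $s_k>0$. Then $\sum s_k\operatorname{Re}\langle\xi_k,u\eta_k\rangle=1\ge\sum s_k$, so $u\eta_k=\xi_k$ for all $k$. Hence $w=uu^*wu^*u$. So $\Phi_z$ is finite-dimensional and consists of finite-rank operators.

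Now let $\Phi$ be a proper closed face of the unit ball. The sets $\Phi\cap\Phi_z$, where $z\in\Phi$ has finite rank, are tame closed faces of $\Phi$. They form a directed family: given two of them, take for $z$ the midpoint of an interior point of the first and an interior point of the second. By its Schmidt expansion, each point of $\Phi$ is a countable convex combination of rank-one operators of norm $1$, and these belong to $\Phi$. So (T2) applies.

\smallskip
(ii) For a contraction $T$, let $M(T)=\{h;\ \|Th\|=\|h\|\}$, which is a subspace of $H$. Let $\Phi$ be a proper closed face of the unit ball. Choose $T\in\Phi$ such that $M=M(T)$ has minimal dimension. For $S\in\Phi$, the strict convexity of $H'$ shows that $M(\frac12(S+T))\subset\{h\in M;\ Sh=Th\}$. By minimality, $S=T$ on $M$.

The contractions which agree with $T$ on $M$ form a translate of the unit ball of $\mathcal L(M^\perp,T(M)^\perp)$. Since $\|T|_{M^\perp}\|<1$, the operator $T$ is interior to this set, which is therefore equal to $\Phi$. So $\Phi$ is a centrally symmetric body, and $\dim M(S)>\dim M$ for every $S\in\partial\Phi$. We conclude by (T1) and downward induction on $\dim M$.
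\end{proof}

\begin{corollary}
The trace class has a plastic unit ball. So does every space built from those of Theorem~\ref{main3}, strictly convex spaces and finite-dimensional spaces by repeatedly taking finite $\ell_p$-sums $(1\le p\le\infty)$ and arbitrary $\ell_1$-sums.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{main2} and~\ref{main3}.
\end{proof}

\end{document}
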